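\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\epsilon}

\title{Four-Manifolds with Positive Bakry--\'Emery Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a closed simply connected smooth four-manifold. We show that, after connected sum with sufficiently many copies of $S^2\times S^2$, it carries a metric and a function $f$ with $\Ric+\Hess f>0$. Unless $M$ is a counterexample to the $11/8$ conjecture, $M$ itself is homeomorphic to a manifold with this property. In particular the condition puts no restriction on the signature of a spin four-manifold, even when the effective dimension is fixed. These statements follow from a construction on arbitrary connected sums of $K3$ surfaces and copies of $S^2\times S^2$, which uses collapsing circle and torus fibrations.
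\end{abstract}

{\it keywords.} Bakry--\'Emery curvature, collapsing, Seifert fibration, elliptic surface, connected sum, signature.

\section{Introduction}

When the fibres of a Riemannian submersion collapse, their volume survives as a weight on the base. We ask which four-manifolds have positive Ricci curvature once such a weight is allowed. A {\it weighted metric} on a manifold $M$ is a pair $(g,f)$ of a Riemannian metric and a smooth function. Its diffusion operator and its Bakry--\'Emery tensors \cite{BE} are
$$\Delta_f=\Delta-\langle\nabla f,\nabla\,\cdot\,\rangle,\qquad \Ric_f=\Ric+\Hess f,\qquad \Ric_f^q=\Ric_f-\frac1q\,df\otimes df .$$
We call $(g,f)$ {\it positive} if $\Ric_f>0$. On a compact manifold this implies $\Ric^q_f>0$ for large $q$. For an integer $q\ge2$, give $M\times S^q$ the metric $g+\eps^2e^{-2f/q}g_{S^q}$. The projection to $M$ intertwines the Laplacian with $\Delta_f$, and the horizontal Ricci curvature is $\Ric^q_f$. If this is positive and $M$ is closed, then $M\times S^q$ has positive Ricci curvature for small $\eps$; see Lott \cite{Lott}.

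A closed manifold with a positive weighted metric has finite fundamental group, just as in the unweighted case. Wei and Wylie \cite{WW} asked whether it must also have a metric of positive Ricci curvature. Reiser and Tripaldi \cite{RT} developed gluing and surgery for weighted metrics, and showed that all closed simply connected spin five-manifolds have positive ones. W.-Q. Li \cite{WQLi} has since answered the question of Wei and Wylie in the negative, using homotopy spheres in higher dimensions.

For simply connected four-manifolds the unweighted problem is solved up to homeomorphism. By Lichnerowicz \cite{Lich}, a spin four-manifold of positive Ricci curvature has signature zero. Sha and Yang \cite{SY} realised all the remaining homeomorphism types, by constructing such metrics on connected sums of copies of $S^2\times S^2$ and on connected sums of copies of $\C P^2$ and $\overline{\C P}{}^2$; see also Perelman \cite{Perelman}. The weighted problem therefore concerns spin manifolds of non-zero signature. The models for these are connected sums containing $K3$ surfaces. Positivity of the summands is not enough to apply the connected sum theorem of \cite{RT}. That theorem asks for {\it weighted core metrics}, which contain an entire round hemisphere on which the weight is constant.

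\medskip

{\bf Main Results.} We construct a weighted core metric on the $K3$ surface (Theorem \ref{core}). We deduce that there is a single number $q$ such that every connected sum of $K3$ surfaces, of either orientation, and copies of $S^2\times S^2$ has a weighted metric with $\Ric^q_f>0$. For a closed simply connected smooth four-manifold $M$ with signature $\sigma(M)$ this has two consequences (Theorem \ref{main}).
\begin{itemize}
\item For all large $k$, the manifold $M\#k(S^2\times S^2)$ has a weighted metric with $\Ric_f^q>0$.
\item If $M$ is not spin, or if $b_2(M)\ge\frac{11}8|\sigma(M)|$, then $M$ is homeomorphic to a manifold with $\Ric^q_f>0$.
\end{itemize}
The $11/8$ conjecture, see \cite{GS}, says that the hypothesis of the second statement always holds. We do not decide whether every individual smooth structure admits a positive weighted metric.

The metric on $K3$ is built outwards from a ball, one cobordism at a time. The quantity to be controlled is the weighted mean curvature of the boundary. Section \ref{basic} contains the gluing lemma and some collars. In section \ref{seifert} we show that a Seifert fibration with short fibres can acquire exceptional fibres at an arbitrarily small cost in weighted mean curvature. In section \ref{elliptic} we take an elliptic $K3$ surface with singular fibres of types $II^*$, $II$, $II$, $II^*$. Section \ref{seifert} deals with the first of these fibres. The two cusp fibres are passed in section \ref{cusps}, at a definite cost. In section \ref{handle} we show that this cost is small enough for a two-handle to be attached along the section, after which the boundary is a spherical space form. The pieces are assembled in section \ref{sums}.

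\section{Some Basic Constructions}\label{basic}

The {\it data} of a hypersurface with unit normal $\nu$ are $(h,\phi,A,H)$. Here $h$ is the induced metric, $\phi$ the restriction of $f$, $A=\nabla\nu$ the second fundamental form, and $H=\tr A-\partial_\nu f$. We omit $\phi$ when it is constant. We say that $(h,\phi,A,H)$ {\it exceeds} $(h,\phi',A',H')$ if $\phi-\phi'$ is constant, $A>A'$ and $H>H'$. Replacing $g$ by $c^2g$ changes $(h,A,H)$ to $(c^2h,cA,H/c)$. For $g=dt^2+h_t$ and $\nu=\partial_t$ we have $A=\frac12\partial_th_t$, and on a level set $Y$
\begin{equation}\label{ricci}
\begin{split}
\Ric_f(\partial_t,\partial_t)&=-\partial_tH-|A|^2,\\
\Ric_f(\partial_t,\cdot)|_{TY}&=\dv A-A(\nabla\phi,\cdot)-dH,\\
\Ric_f|_{TY}&=\Ric(h_t)+\Hess_{h_t}\phi-\partial_tA+2A^2-HA .
\end{split}
\end{equation}

A {\it cobordism} $W$ is compact and connected. Its incoming boundary $\partial_-W$ is non-empty and connected, while its outgoing boundary $\partial_+W$ may be empty or disconnected. The normal $\nu$ points inwards on $\partial_-W$. On all other boundaries it points outwards, and {\it strictly convex} means $A>0$. On a weighted cobordism we fix a function $\psi$ with
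\begin{equation}\label{psi}
\Delta_f\psi=1,\qquad \psi\ \text{constant on }\partial_-W,\qquad \psi=0\ \text{and}\ \partial_\nu\psi<0\ \text{on }\partial_+W .
\end{equation}
By the Hopf lemma, the solution of the Dirichlet problem has these properties if the constant is large.

The first lemma is a deformation in the manner of Ehrlich \cite{Ehrlich}. The second is a form of the weighted version \cite{RT} of Perelman's gluing theorem \cite{Perelman}. We give proofs because we also need both on three-dimensional orbifolds whose singular set consists of arcs transverse to the boundary. The proofs apply there without change.

\begin{lemma}\label{strict}
If $\Ric_f\ge0$ on a cobordism $W$, there are positive weighted metrics, arbitrarily $C^\infty$-close to $(g,f)$, whose data on $\partial_+W$ exceed those of $(g,f)$. On $\partial_-W$ they change $h$ by a constant factor and $\phi$ by an additive constant.
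\end{lemma}
\begin{proof}
Let $n=\dim W$ and $u=1-e^{k\psi}$, where $k>\max|df|^2$. Consider $(e^{2\eps u}g,\,f+(n-2)\eps u)$. The derivative of its Bakry--\'Emery tensor at $\eps=0$ is
$$-(\Delta_fu)g-du\otimes df-df\otimes du=ke^{k\psi}\big[(1+k|d\psi|^2)g+d\psi\otimes df+df\otimes d\psi\big]>0 .$$
On $\partial_+W$ we have $u=0$ and $\partial_\nu u>0$. There $A$ increases by $\eps(\partial_\nu u)h$ and $H$ by $\eps\partial_\nu u$.
\end{proof}

\begin{lemma}\label{glue}
Let $X$ be compact and positive, with a boundary component $Y$. Let $W$ be a cobordism with $\Ric_f\ge0$ and $\partial_-W=Y$. Suppose that the data of $X$ on $Y$ exceed the incoming data $D$ of $W$. Then $X\cup_YW$ has a positive weighted metric whose data on $\partial_+W$ exceed those of $W$. On $X$ it agrees with the given one outside an arbitrarily small neighbourhood of $Y$. If $W$ is positive, we may instead leave $W$ unchanged outside such a neighbourhood.

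The same holds if the incoming data of $W$ are only close to $D$, in $C^2$ for $(h,\phi)$ and in $C^0$ for $(A,H)$. The closeness required depends only on the margin in the inequalities and on the local geometry of $X$ near $Y$.
\end{lemma}
\begin{proof}
By Lemma \ref{strict} we may assume that $W$ is positive. Use Fermi coordinates on both sides of $Y$. Add to $(h_t,f)$ on $X$ the difference of the two boundary values, multiplied by a fixed cut-off function of $t$. This is a $C^2$-small change. Now $(h_t,f)$ is continuous across $t=0$, while $A$ drops there by some $J>0$ and $H$ by some $j>0$.

Convolve $(h_t,f)$ in $t$ with an even unimodal mollifier $\chi_\eps$ supported in $[-\eps,\eps]$. By (\ref{ricci}) the new tensor is
$$\chi_\eps(t)\,\big(j\,dt^2+J+O(\eps)\big)+R_\eps ,$$
where $R_\eps$ is bounded uniformly in $\eps$. It is positive where $\chi_\eps\ge C$, for a large constant $C$. Where $\chi_\eps(t)<C$, all but $C\eps$ of the mass of the mollifier centred at $t$ lies on one side of $0$. There $R_\eps$ is within $o(1)$ of the original tensor on that side, so positivity holds as well. Away from $t=0$ the convolution converges in $C^2$, and we cut it off.
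\end{proof}

From now on, extending a positive weighted metric on $X$ across a boundary component $Y$ means changing it only by rescaling and in an arbitrarily small neighbourhood of $Y$. Other strictly convex boundary components therefore stay strictly convex. We say that $Y$ {\it reaches} $D$ if there is a positive extension to a collar attached along $Y$ whose outgoing data exceed $D$. In the next three examples $Y$ is a closed three-manifold.

\begin{example}[Slowly varying collars]\label{slow}
Slowly varying cross-sections are a standard device, see e.g.\ Colding--Naber \cite{CN}. For a path of metrics $h_\tau$, $0\le\tau\le1$, put $Q=\frac12\partial_\tau h_\tau$ and $m=\dv Q-d\tr Q$. Given $\Lambda,\eta>0$, take on $Y\times[0,1/\eps]$ the metric $dt^2+h_{\eps t}$ and a weight $f(t)$ with $f'=\Lambda+\eta\eps t$. The level $\tau=\eps t$ has data
$$(h_\tau,\ \eps Q,\ \eps\tr Q-\Lambda-\eta\tau).$$
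The three components in (\ref{ricci}) are $\eta\eps+O(\eps^2)$, $\eps m$ and $\Ric(h_\tau)+\eps f'Q+O(\eps^2)$. Completing the square, we see that for small $\eps$ we have $\Ric_f\ge0$ provided that
\begin{equation}\label{slow-ineq}
\Ric(h_\tau)+\eps(\Lambda+\eta\tau)Q-\frac{2\eps}{\eta}\,m\otimes m-C\eps^2h_\tau\ge0 .
\end{equation}
The constant $C$ and the threshold for $\eps$ depend only on $\eta$ and on bounds for $|Q|$ and $|\partial_\tau Q|$. In particular (\ref{slow-ineq}) holds for small $\eps$ if every $h_\tau$ has positive Ricci curvature.
\end{example}

\begin{example}[Increasing the convexity]\label{amplify}
Suppose that $Y$ reaches $(h,x_0h,-\Lambda)$, where $0<x_0\le\Lambda/4$ and $\Ric(h)\ge-\frac12\Lambda x_0h$. Then for every $c>1$ it reaches
\begin{equation}\label{amplified}
\big(h,\ \tfrac12(c-1)\Lambda h,\ -c^3\Lambda\big).
\end{equation}
To see this, attach $dt^2+w(t)^2h$, with $w$ increasing from $1$ to $c$. Determine $w$ and $f(t)$ by
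$$x:=w'/w=x_0+\tfrac14\Lambda(w^2-1),\qquad H=-\Lambda w^2 .$$
The normal component of $\Ric_f$ is $2\Lambda w^2x-3x^2\ge0$ and the tangential component is $\Ric(h)+\frac12\Lambda w^4x\,h\ge0$. Now rescale by $1/c$. If $\Ric(h)\ge0$ it is enough that $Y$ reaches $(h,0,-\Lambda)$, since $x_0$ can then be taken small.
\end{example}

\begin{example}[Spherical boundaries]\label{spherical}
Let $Y$ be strictly convex, and let $h$ be any metric of positive Ricci curvature on $Y$. Then
\begin{equation}\label{free}
Y\ \text{reaches}\ (h,\eta h,-16\eta)\quad\text{for every }\eta>0 .
\end{equation}
Let $h_0$ and $\phi$ be the present metric and weight on $Y$. Choose $c_0$ with $c_0^2h>h_0$ and put $h_\tau=(1-\tau)h_0+\tau c_0^2h$. Fix $\eps$ with $\eps Q<A$ at $\tau=0$. Give $dt^2+h_{\eps t}$ the weight $(1-\eps t)\phi+k(t+t^2)$. The function $t+t^2$ is strictly convex, so Lemma \ref{glue} applies for large $k$. Thus $Y$ reaches $(c_0^2h,0,-\Lambda)$ for some $\Lambda$.

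Next apply Example \ref{slow} to $c(\tau)^2h$, where $c(0)=c_0$, $c'(0)=c'(1)=0$ and $c(1)$ is arbitrarily small. We reach $(c(1)^2h,0,-\Lambda-1)$. After rescaling, $Y$ reaches $(h,0,-2\eta)$ for every $\eta>0$, and (\ref{amplified}) with $c=2$ gives (\ref{free}).

Consequently a strictly convex boundary $S^3$ can be filled by an unweighted round cap of any radius less than $\pi/2$ in the unit sphere. More generally, let $\Gamma\subset SU(2)$ be finite. The minimal resolution of $\C^2/\Gamma$ has a Ricci-flat metric asymptotic, with all derivatives, to the flat cone; see Kronheimer \cite{Kronheimer} and Joyce \cite[Chapter 8]{Joyce}. The rescaled incoming data of a large truncation are close to $(h,-h,-3)$, with $h$ round. So a strictly convex boundary $S^3/\Gamma$ can be filled by the minimal resolution of the ball $D^4/\Gamma$. Any gluing diffeomorphism may be used, because $h$ in (\ref{free}) is arbitrary.
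\end{example}

\begin{example}[Collapsed fibres]\label{lift}
Let $(B,g,f)$ be a positive cobordism, possibly an orbifold. Consider $W\to B$ of one of two kinds:
\begin{itemize}
\item a Seifert circle fibration with connection form $\sigma$; put $k=1$ and $g_F=\sigma^2$;
\item a flat bundle of flat two-tori with isometric monodromy; put $k=2$ and let $g_F$ be the fibre metric.
\end{itemize}
With $\psi$ as in (\ref{psi}), give $W$ the weighted metric
$$\big(g+b^2e^{-2\eps\psi}g_F,\ \ f-k\eps\psi\big).$$
The projection intertwines its diffusion operator with $\Delta_f$. Its Bakry--\'Emery tensor is $\Ric_f-k\eps^2d\psi\otimes d\psi$ on horizontal vectors and $\eps$ times the metric on vertical vectors, with no mixed part. On the boundary, $H$ and the horizontal part of $A$ are those of $B$, and the vertical principal curvatures are $-\eps\partial_\nu\psi$. These formulas are exact for torus bundles. For circle fibrations the curvature of $\sigma$ adds errors $O(b)$ to the Bakry--\'Emery tensor and to $A$.

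Hence $W$ is positive if we take first $\eps$ and then $b$ small. The vertical principal curvatures are positive on $\partial_+W$ and $O(\eps)$ on $\partial_-W$. For torus bundles the local geometry does not depend on $b$.
\end{example}

\section{Collapsing on Seifert Fibrations}\label{seifert}

Let $(\Sigma,g_\Sigma)$ be a two-sphere of non-negative curvature with finitely many marked points $p_i$. Near $p_i$ it is a flat cone of angle $2\pi/k_i$, for an integer $k_i\ge1$, and elsewhere it is smooth. Let $B$ be $\Sigma\times[-1,1]$ with small open balls about the points $(p_i,0)$ removed. We regard $B$ as an orbifold which is singular, of order $k_i$, only along the remaining parts of the {\it upper} arcs $\{p_i\}\times(0,1]$.

Let $W$ be a four-manifold with a fixed point free circle action whose quotient orbifold is $B$. Its incoming boundary is the circle bundle over $\Sigma\times\{-1\}$, which we assume to have non-zero Euler number. Let $Y$ be the boundary component over $\Sigma\times\{1\}$, and $\sigma$ a connection form on $Y$.

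\begin{theorem}\label{seifert-thm}
Let $X$ be positive, with $\partial_-W$ as a strictly convex boundary component, and let $\eta>0$. For all sufficiently small $b$ there is a positive extension to $X\cup W$ for which $\partial_+W$ is strictly convex and the data on $Y$ exceed $(g_\Sigma+b^2\sigma^2,0,-\eta)$.
\end{theorem}

\begin{proof}
We first construct a positive weighted metric on $B$. Start with the product $\Sigma\times[-T,1]$, for large $T$, and the weight $f=\eta t$. Near $\{p_i\}\times[-T,1]$ this product is isometric to the graph in $\R^4$ of the function $(t,y)\mapsto c|y|$, where $y\in\R^2$, $|y|<2r_0$ and $c=\sqrt{k_i^2-1}$. Choose a smooth convex radial function $G_0$ on $\R^2$ which equals $c|y|$ for $|y|\ge r_0$. Replace the graph by that of
$$G(t,y)=\begin{cases}\dfrac{|t|}T\,G_0\Big(\dfrac{Ty}{|t|}\Big),&t<0,\\[2mm] c|y|,&t\ge0 .\end{cases}$$
Away from the half-line $\{y=0,\,t\ge0\}$ the function $G$ is smooth and has non-negative Hessian $D^2G$, so the graph has non-negative sectional curvature. Since $G_0-y\cdot\nabla G_0\ge0$, we have $\partial_tG\le0$. In the metric of the graph,
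$$\Hess t=-\frac{\partial_tG}{1+|DG|^2}\,D^2G\ge0 .$$
Thus $\Ric_f\ge0$. At $t=1$ the data are $(g_\Sigma,0,-\eta)$. At $t=-T$ the induced metric $h$ is smooth and has non-negative curvature, while $A=O(1/T)$ and $H=-\eta+O(1/T)$. Fix $T$ so large that on this boundary
\begin{equation}\label{incoming}
A<\eta'h,\qquad H<-16\eta',\qquad\text{where }\eta'=\eta/32 .
\end{equation}

The function $G$ is homogeneous of degree one. So near $(p_i,0)$ the metric is a cone $d\rho^2+\rho^2g_Z$ over a two-dimensional orbifold $Z$ of curvature at least $1$. Also $t=\rho\tau$ for a function $\tau$ on $Z$. We have $|\tau|\le1$, and the convexity of $t$ gives $\Hess\tau+\tau g_Z\ge0$. Remove the balls $\{\rho<\rho_0\}$, with $\rho_0$ small, and apply Lemma \ref{strict}. The data on the new boundary components now exceed those of the exact cones. By Lemma \ref{neck} below and Lemma \ref{glue}, we can attach collars which make these components strictly convex.

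A metric of non-negative curvature on $S^2$ has arbitrarily small conformal perturbations of positive curvature. After a small change near $t=-T$ we may therefore assume that $h$ has positive curvature and that (\ref{incoming}) still holds.

Extend $\sigma$ to a connection form on $W$ whose curvature on $\partial_-W$ is a constant multiple of the area form. The constant is not zero. Lift the weighted metric as in Example \ref{lift}. For small $\eps$ and $b$ the lift is positive, has the required outgoing data, and satisfies (\ref{incoming}). The metric on $\partial_-W$ is that of a circle bundle with short fibres of constant length and parallel non-zero curvature form, over a surface of positive curvature. Like a Berger sphere, it has positive Ricci curvature. By (\ref{free}) and Lemma \ref{glue} we can glue $W$ to $X$.
\end{proof}

The lemma used above is a weighted analogue of the neck of Gromov and Lawson \cite{GL}. Necks at smooth points occur in \cite{RT}.

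\begin{lemma}\label{neck}
Let $Z$ and $\tau$ be as above, and let $\eta\rho_0<1/12$. Let $D$ be the data of $\{\rho=\rho_0\}$ in the cone with weight $\eta\rho\tau$, for $\nu=-\partial_\rho$. There are positive weighted metrics on $Z\times[0,1]$ with strictly convex outgoing boundary and with incoming data arbitrarily close to $D$.
\end{lemma}
\begin{proof}
For small $v_0>0$ use a coordinate $v\in[v_0,5/4]$, and put
$$w=\rho_0(v_0/v)^2e^{2(v-v_0)},\qquad ds=2w\,dv/v,\qquad g=ds^2+w^2g_Z,\qquad f_0=(1+v)^2 .$$
Then $w\le\rho_0$, $\partial_sw=v-1$, $\partial_s^2w=v/(2w)$ and $\partial_sf_0=(v+v^2)/w$. The tensor $\Ric_{f_0}$ has no mixed part. Its normal eigenvalue is $(\frac v2+v^2-v^3)/w^2$, and its tangential eigenvalues are at least $(\frac v2-v^2+v^3)/w^2$. Both expressions are at least $v/(6w^2)$. Moreover
$$\Hess(w\tau)=(\partial_s^2w)\,\tau\,ds^2+w\big(\Hess_Z\tau+(\partial_sw)^2\tau g_Z\big)\ge-\frac{2v}{w}\,g .$$
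Take $f=f_0+\eta\chi(v)w\tau$, where $\chi=1$ for $v\le1/2$ and $\chi=0$ for $v\ge1$. For $v\le1/2$ positivity follows from $\eta w<1/12$. For $v\ge1/2$ the metric is a fixed one with lengths scaled by a factor $O(v_0^2)$. In the fixed metric $f-f_0$ is $O(v_0^2)$ in $C^2$, so positivity holds there too.

At $v=5/4$ we have $\partial_sw>0$. At $v=v_0$ the induced metric is $h=\rho_0^2g_Z$, and the weight is $\eta\rho_0\tau$ plus a constant. As $v_0\to0$, we have $A\to-h/\rho_0$ and $H\to-2/\rho_0+\eta\tau$. These are the data $D$.
\end{proof}

\section{Weighted Metrics on an Elliptic Surface}\label{elliptic}

We refer to \cite{BHPV,GS} for elliptic surfaces. The minimal elliptic surface over $\C P^1$ with Weierstrass equation
$$y^2=x^3+u^5(u^2-1)$$
is a $K3$ surface. It has fibres of type $II^*$ at $u=0,\infty$, and cusp fibres, of type $II$, at $u=\pm1$. Every other fibre is $E=\C/\Z[\zeta]$, where $\zeta=e^{i\pi/3}$. The smooth fibres form a flat bundle, whose local monodromies are multiplication by $\zeta^{\pm1}$. Write
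$$K3=N_0\cup N_1\cup N_\infty ,$$
where $N_0$ and $N_\infty$ lie over small discs about $0$ and $\infty$, and $N_1$ lies over the annulus between them.

Over a small circle about any of the four singular values we find the mapping torus
$$Y=(E\times\R)\big/\big((z,\theta)\sim(\zeta z,\theta+2\pi)\big),$$
which has the flat metrics $h_{a,b}=a^2g_E+b^2d\theta^2$. The zero section meets $Y$ in the curve $\gamma=\{z=0\}$, of length $2\pi b$. We shall use the following observation.
\begin{equation}\label{expand}
\begin{split}&\text{If $Y$ reaches $(h_{a,b},0,-\Lambda)$, then it reaches $(h_{a',b'},0,-\Lambda)$}\\&\text{for all $a'\ge a$ and $b'\ge b$.}\end{split}
\end{equation}
Here $\Lambda>0$. For the proof, let $\log a$ and $\log b$ be affine in $t\in[0,1/\eps]$, and let $H$ solve $\partial_tH=-|A|^2$ with final value $-\Lambda$. By (\ref{ricci}), $\Ric_f=-HA\ge0$. The incoming data tend to $(h_{a,b},0,-\Lambda)$ as $\eps\to0$, so Lemma \ref{glue} applies.

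\subsection{Passing the Cusp Fibres}\label{cusps}

We use the following result of Hein \cite[Theorems 1.3 and 1.5(ii)]{Hein}. Remove the fibre at infinity, which is of type $II^*$, from the rational elliptic surface $y^2=x^3+u$. The remaining manifold has a complete Ricci-flat metric $g$ asymptotic to a flat metric $g_0$ on the elliptic fibration. The metric $g_0$ makes the end a flat $E$-bundle over a flat cone of angle $5\pi/3$. If $\rho$ is the radius in this cone, then $|\nabla^k(g-g_0)|=O(\rho^{-2-k})$ for all $k$.

The identification of the end with the flat bundle can be changed by fibrewise translations. This does not affect any gluing below: such translations of $Y$ are isotopic to the identity, because $1-\zeta$ is a unit of $\Z[\zeta]$.

\begin{theorem}\label{cusp-thm}
There are positive numbers $a,b,\eta,a',b'$, with $6b'<2$, which have the following property. Let $X$ be positive, and let its boundary component $Y=\partial_-N_1$ reach $(h_{a,b},\eta h_{a,b},-16\eta)$. Then there is a positive extension to $X\cup N_1$ whose outgoing data exceed $(h_{a',b'},0,-6)$.
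\end{theorem}
\begin{proof}
Remove from $N_1$ the preimages of small discs about $u=\pm1$. What remains is a flat $E$-bundle over a sphere with four holes. Give the base the weighted metric of Lemma \ref{surface} below, and lift it as in Example \ref{lift}. We fix a small $\eps$, and let the fibres over the outgoing boundary have the metric $a'^2g_E$. The lift is positive. On its incoming boundary the metric is some $h_{a,b}$, with $A<\eta h_{a,b}$ and $H<-16\eta$.

Over the two circles in part (2) of the lemma, the data exceed those of $\{\rho=\rho_1\}$ in the flat model with fibre $a'^2g_E$. Neither the margin nor the local geometry depends on $a'$. Rescale Hein's metric so that its fibre at infinity is $a'^2g_E$, and truncate it at $\rho=\rho_1$. As $a'\to0$, its incoming data approach those of the flat model in the norms of Lemma \ref{glue}. So for small $a'$ we can glue in two copies, which restores the cusp fibres. Finally glue $N_1$ to $X$.
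\end{proof}

\begin{lemma}\label{surface}
The sphere with four holes has a positive weighted metric, with constant weight on each boundary circle, such that:
\begin{enumerate}
\item[(1)] on the incoming circle, $A<\eta h$ and $H<-16\eta$ for some $\eta>0$;
\item[(2)] on two outgoing circles, the data exceed those of a circle $\{\rho=\rho_1\}$ in the unweighted flat cone of angle $5\pi/3$, with $\nu=-\partial_\rho$;
\item[(3)] the third outgoing circle has $A>0$, $H>-6$ and length $2\pi b'$, where $6b'<2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\alpha=31\pi/180$, so that
$$\alpha>\pi/6,\qquad\cos\alpha>0.85,\qquad 6\sin\alpha<\pi .$$
Let $P$ be the double of the convex planar region
$$\{(\xi,t):\ |\xi|\le\sin\alpha,\ \ t\ge|\xi|\cot\alpha\}.$$
It is flat except at the origin and at the points $p_\pm=(\pm\sin\alpha,\cos\alpha)$. The cone angle at $p_\pm$ is $\Theta=2\pi-2\alpha<5\pi/3$. Put $r=\sqrt{\xi^2+t^2}$. The set $\{r<1\}$ is a flat cone, and $\{t>\cos\alpha\}$ is a cylinder of circumference $4\sin\alpha$.

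The function $t$ increases in the inward normal direction on the two slanted edges, and has zero normal derivative on the vertical edges. So it is locally convex on the flat part of $P$. Define
$$F=\max\big(\tfrac72r,\ 6t-\tfrac85\big)\ \text{ for }r<1,\qquad F=6t-\tfrac85\ \text{ for }r\ge1 .$$
Since $6\cos\alpha-\frac85>\frac72$, we have $F=6t-\frac85$ near $r=1$. Hence $F$ is locally convex on the flat part of $P$. Near $r=\frac35$ we have $F=\frac72r$, because $6\cdot\frac35-\frac85<\frac72\cdot\frac35$.

Let $F_\delta$ be the convolution of $F$ with a radial mollifier of radius $\delta/10$. It is smooth and convex at distance at least $\delta/2$ from the cone points. Let $P'$ be $\{r\ge\frac35,\ t\le2\}$ with the discs of radius $\delta$ about $p_\pm$ removed, and give it the weight $F_\delta$. Then $\Ric_f\ge0$ on $P'$. The circle $t=2$ has $A=0$, $H=-6$ and $6b'=12\sin\alpha/\pi<2$. It remains to attach collars to the other three circles.

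On $r=\frac35$ the weight is constant and the geodesic curvature is $\frac53$. Also $H$ is constant there, and tends to $\frac53-\frac72=-\frac{11}6$ as $\delta\to0$. So $H<-\frac53$ for small $\delta$. Consider a cylinder $ds^2+w(s)^2d\theta^2$, $s<0$, with $w$ and the weight determined by
$$x:=\frac{w'}w=\frac{\kappa}{\sinh(-\kappa s)},\qquad H=-\kappa\coth(-\kappa s).$$
We have $x'+Hx=0$ and $H'+x^2=0$, so $\Ric_f=0$. Since $H^2-x^2=\kappa^2$ and $H/x=-\cosh\kappa s$, we can choose $\kappa$, the final value of $s$ and a constant factor in $w$ to match the data at $r=\frac35$. We begin the cylinder where $\cosh\kappa s>16$. This gives (1).

Near $p_\pm$ use polar coordinates $(\rho,\theta)$, with $\theta\in\R/\Theta\Z$. Let $w$ be the quadratic polynomial with $w(1)=w'(1)=1$ and $\Theta w'(\frac12)=5\pi/3$. It is positive and strictly concave on $[\frac12,1]$. On $\delta/2\le\rho\le\delta$ take
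$$g=d\rho^2+\delta^2w(\rho/\delta)^2d\theta^2,\qquad f=F(p_\pm)+\chi(\rho/\delta)\big(F_\delta-F(p_\pm)\big),$$
where $\chi=0$ near $\frac12$ and $\chi=1$ near $1$. The curvature is at least $c/\delta^2$ for some $c>0$. Since $F-F(p_\pm)$ is homogeneous of degree one near $p_\pm$, we have $\Hess f=O(1/\delta)$. So this annulus is positive for small $\delta$. At $\rho=\delta$ its data are those of $P'$. At $\rho=\delta/2$ they are those of a circle in the unweighted flat cone of angle $5\pi/3$.

Apply Lemma \ref{strict} to the cylinder. Then attach $P'$ and the two annuli in turn, by Lemma \ref{glue}. This makes the inequalities in (2) and (3) strict.
\end{proof}

\subsection{A Handle along the Section}\label{handle}

The constant $2$ in the next theorem comes from Hamilton's cigar soliton \cite{Hamilton}. If the circle at infinity of the cigar has length $2\pi b$, then its weight has asymptotic slope $2/b$. The normal holonomy of $\gamma$ prevents us from using a product with the cigar. We first make the circles around $\gamma$ very short, so that the holonomy can be undone at little cost.

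Call a smooth odd function $w$ a {\it $\delta$-profile} if $w'(0)=1$, $w>0$ for $r>0$, $w(r)=r$ for large $r$, and, for $r>0$,
\begin{equation}\label{profile}
\frac12\le\frac{rw'}{w}\le2,\qquad(1+r^2)w''\le w,\qquad w\le\delta\ \text{ on }[0,3].
\end{equation}
For large $a$, let $h_w$ be the metric obtained from $h_{a,b}$ by replacing a flat disc about $0$ in $(E,a^2g_E)$ with $dr^2+w(r)^2d\alpha^2$. Here $(r,\alpha)$ are polar coordinates, and the disc contains the set where $w\ne r$.

\begin{theorem}\label{handle-thm}
Let $X$ be positive, and let its boundary component $Y$ reach $(h_{a_0,b_0},0,-\Lambda_0)$, where $0<\Lambda_0b_0<2$. Attach a two-handle along $\gamma$, with any framing. Then there is a positive extension for which the new boundary component is strictly convex.
\end{theorem}

\begin{proof}
Choose $c>1$ with $c^{10}\Lambda_0b_0<2$, and put $\Lambda=c^9\Lambda_0$ and $b=cb_0$. Fix $\kappa$ with $\Lambda b<\kappa<2$. By rescaling we may take $\Lambda$ as large as we wish, keeping $c$, $\kappa$ and $\Lambda b$ fixed. By Lemma \ref{thin} below, for every $\delta>0$ there is a $\delta$-profile $w$ such that, for all large $a$, $Y$ reaches
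\begin{equation}\label{prepared}
\big(h_w,\ \tfrac12(c-1)\Lambda_0h_w,\ -\Lambda/c\big).
\end{equation}
We shall give the handle cobordism a weighted metric with $\Ric_f\ge0$, with $A\ge0$ on the outgoing boundary, and with incoming data exceeded by (\ref{prepared}). Lemma \ref{glue} then finishes the proof. We choose $\Lambda$ first and $\delta$ afterwards.

\smallskip
{\it The truncated cigar.} Let $V_1$ solve $V_1'=1-\kappa V_1^2/2$ with $V_1(0)=0$. It increases to $\sqrt{2/\kappa}>1$. Let $\mu$ be a smooth concave non-decreasing function which is the identity near $0$ and equals $1$ near $\sqrt{2/\kappa}$. Put $V_0=\mu(V_1)$. Then $V_0\le V_1$, so $V_0''+\kappa V_0V_0'\le0$. Also $V_0=1$ on some interval $[\ell_0,\infty)$. Set $V(s)=bV_0(s/b)$ and $\ell=b\ell_0$, and define $j$ by
$$j'=-\Lambda\,\frac Vb\cosh s,\qquad j=-\Lambda\sinh s\ \text{ for }s\ge\ell .$$
Near $0$ the function $V$ is odd, with $V'(0)=1$, and $j$ is even. For large $\Lambda$ we have $\ell<1/5$ and $\Lambda b\cosh\ell\le\kappa$. Then $-V''/V\ge(\Lambda/b)V'\cosh s$, and therefore
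\begin{equation}\label{cigar}
\begin{gathered}
-\frac{V''}V+j''\ge-\Lambda\sinh s,\qquad-\frac{V''}V+\frac{j'V'}V\ge0,\\ j'\tanh s\ge-\Lambda\sinh s .
\end{gathered}
\end{equation}

\smallskip
{\it The metric.} Let $g_{\mathbb H}=(dr^2+dy^2)/y^2$ be the hyperbolic metric on $\{y>0\}$, and let $R=e^{-2\ell}$. Put
$$x=\frac ry,\qquad\sinh s=\frac{r^2+y^2-R^2}{2Ry},\qquad U=\frac{r^2+y^2+R^2}{2Ry}.$$
The functions $U$, $x$ and $\sinh s$ are the linear coordinates of the hyperboloid model, and $s$ is the signed distance from the geodesic $r^2+y^2=R^2$. In particular
\begin{gather*}
\Hess U=Ug_{\mathbb H},\qquad\Hess x=xg_{\mathbb H},\qquad\Hess s=\tanh s\,(g_{\mathbb H}-ds^2),\\
|\nabla x|^2=1+x^2,\qquad\langle\nabla U,\nabla x\rangle=Ux,\\
\langle\nabla s,\nabla x\rangle=x\tanh s,\qquad\langle\nabla s,\nabla U\rangle=U\tanh s .
\end{gather*}
Over $\{x\ge0,\ s\ge0,\ y\le1\}$ take
\begin{equation}\label{model}
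g=g_{\mathbb H}+w(x)^2d\alpha^2+V(s)^2d\theta^2,\qquad f=\Lambda U+j(s).
\end{equation}
Write
$$k=\frac{xw'(x)}{w(x)},\qquad p=\frac{V'}V\tanh s,\qquad\Phi=\Lambda(U-\sinh s)=\frac{\Lambda R}y .$$
Since $V$ is concave, $0\le p\le1$. The tensor $\Ric_f$ of the doubly warped product (\ref{model}) is block diagonal. On the hyperbolic plane it is
$$(\Lambda U-1-k)g_{\mathbb H}-\frac{w''}w\,dx^2+\Big(j''-\frac{V''}V\Big)ds^2+(j'\tanh s-p)(g_{\mathbb H}-ds^2).$$
Its eigenvalues in the directions $\alpha$ and $\theta$ are respectively
$$k(\Lambda U+j'\tanh s-2-p)-(1+x^2)\frac{w''}w,\qquad p(\Lambda U-1-k)-\frac{V''}V+\frac{j'V'}V .$$
By (\ref{profile}) and (\ref{cigar}), the three blocks are bounded below by
\begin{equation}\label{blocks}
\Phi-5,\qquad k(\Phi-5),\qquad p(\Phi-5).
\end{equation}
For large $\Lambda$ we have $\Phi\ge\Lambda R\ge6$. Thus $\Ric_f\ge0$, and $\Ric_f\ge g/2$ wherever $p\ge1/2$.

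The incoming boundary is $y=1$. There $s\ge2\ell$, the induced metric is $h_w$, and the weight is constant. The principal curvatures are $1,k,0$, and
$$H=1+k-\Lambda R\le-\Lambda+3+4\ell_0 .$$
For large $\Lambda$ these data are exceeded by (\ref{prepared}), whatever the profile. We now fix $\Lambda$.

\smallskip
{\it The outgoing boundary.} Use the Klein coordinates $\xi_1=\sinh s/U$ and $\xi_2=x/U$, in which hyperbolic and Euclidean convexity agree. The horodisc $\{y\ge R/2\}$ is the ellipse
$$5(\xi_1-\tfrac15)^2+4\xi_2^2\le\tfrac{16}5 .$$
Take a smooth concave function of $\xi_1\in[0,1)$ which is constant on $[0,\frac15]$ and agrees with the upper boundary of this ellipse for $\xi_1\ge\frac14$. We can take the constant slightly smaller than $\sqrt{4/5}$. Let $\Omega$ be the part of the quadrant $\xi_1,\xi_2\ge0$ under its graph. The horocycle $y=1$ lies inside the ellipse and in $\{\xi_2^2<\frac12\}$, so it lies strictly below the graph.

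We restrict (\ref{model}) to $\Omega\cap\{y\le1\}$. The union of $\Omega$ and its reflections in the two axes is convex. So the graph has non-negative geodesic curvature, and on it $\partial_\nu x\ge0$ and $\partial_\nu s\ge0$. Since $w',V'\ge0$, the outgoing boundary has $A\ge0$.

For large $r$ the region is $R/2\le y\le1$. The metric there is $y^{-2}(dy^2+dr^2+r^2d\alpha^2)+b^2d\theta^2$, and $f=\Phi$. For large $a$ we continue these over the rest of $Y$ as $y^{-2}(dy^2+a^2g_E)+b^2d\theta^2$ and $\Phi$.

\smallskip
{\it The framing.} On $Y$ we identify $(\alpha,\theta)$ with $(\alpha+\pi/3,\theta+2\pi)$. For $\lambda\in\frac16+\Z$, the angle $\hat\alpha=\alpha-\lambda\theta$ is well defined. The curves on which it is constant determine a framing of $\gamma$, and every framing arises in this way.

Choose $s_1\in(0,\ell)$ with $p\ge1/2$ on $(0,s_1]$. Let $\chi(s)$ vanish near $0$ and equal $1$ for $s\ge s_1$. In (\ref{model}) replace $d\alpha=d\hat\alpha+\lambda\,d\theta$ by $d\hat\alpha+\lambda\chi(s)d\theta$. Near $s=0$ the metric becomes
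$$\big[dx^2+w(x)^2d\hat\alpha^2\big]+\big[(d\sinh s)^2+V(s)^2d\theta^2\big]-dU^2,$$
where $U^2=1+x^2+\sinh^2s$. This metric and the weight are smooth on $\R^2\times\R^2$ near $s=0$. The part over $\Omega\cap\{s\le\ell\}$ is $D^2\times D^2$. It is attached to a collar of $Y$ along $\gamma$, with the chosen framing.

It remains to estimate the effect of $\chi$. Regard the metric as that of a circle bundle, with fibre radius $w(x)$ and curvature form $\omega=\lambda\chi'\,ds\wedge d\theta$, over $g_{\mathbb H}+V^2d\theta^2$. The form $\omega$ changes the horizontal and vertical parts of $\Ric_f$ by $O(w^2|\omega|^2)$. It also produces a mixed part, equal up to sign to
$$\frac{e^f}{2w^2}\dv\big(e^{-f}w^3\omega\big).$$
Since $\langle\nabla s,\nabla w(x)\rangle=kw\tanh s$, all these terms are $O(w)$, with constants independent of the profile. On $\Omega\cap\{s\le\ell\}$ we have $\xi_1<\frac15$ and $\xi_2^2\le\frac45$. Hence $x\le U\le\frac52$ and $w\le\delta$ there. By (\ref{blocks}), $\Ric_f$ stays positive on the support of $\omega$ if $\delta$ is small.

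On this support the outgoing curve is a geodesic perpendicular to $\{s=0\}$, so $\partial_\nu s=0$. Thus $\omega(\nu,\cdot)=0$, and the principal curvatures of the boundary are unchanged.
\end{proof}

\begin{lemma}\label{thin}
Suppose that $Y$ reaches $(h_{a_0,b_0},0,-\Lambda_0)$. Let $c>1$, $b=cb_0$ and $\delta>0$. There is a $\delta$-profile $w$ such that, for all large $a$, $Y$ reaches $(h_w,\frac12(c-1)\Lambda_0h_w,-c^8\Lambda_0)$.
\end{lemma}
\begin{proof}
Choose $\beta\in(0,1)$ with $3\beta+\sqrt{3\beta}\le\delta$, and put $v(r)=r(1+r^2/\beta^2)^{-1/4}$. Then $v\le\sqrt{\beta r}$ and $\frac12\le rv'/v\le1$, and $-v''/r$ is continuous and positive on $[0,\infty)$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $0\le\tau\le1$ and large $L$ define
$$\tilde w_\tau=r+\tau^2(1-\beta)(v-r),\qquad w_\tau=r\,(\tilde w_\tau/r)^{\chi(\log r/\log L)} .$$
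We have $w_0=r$ and $\beta r\le\tilde w_\tau\le r$. On $[0,L]$ the function $w_\tau=\tilde w_\tau$ is concave, and $\frac12\le rw_\tau'/w_\tau\le1$. On $[L,\infty)$ the first two derivatives of $\log(w_\tau/r)$ with respect to $\log r$ tend to zero uniformly as $L\to\infty$. So $w=w_1$ is a $\delta$-profile for large $L$.

Let $g_\tau$ be $a^2g_E$ with the disc of radius $L^2$ replaced by $dr^2+w_\tau^2d\alpha^2$. For large $L$, its curvature $K_\tau=-w_\tau''/w_\tau$ is at least $-L^{-2}$ everywhere. On any fixed interval $[0,r_1]\subset[0,L]$, it is at least a positive constant times $\tau^2$. Consider on $Y$ the path
$$h_\tau=e^{-2D(1-\tau)}g_\tau+c^{2\tau}b_0^2\,d\theta^2,\qquad D=1+2/\beta,$$
which runs from $h_{ae^{-D},b_0}$ to $h_w$.

We use the notation of Example \ref{slow}. All constants below are independent of $L$ and $a$. The tensors $Q$ and $\partial_\tau Q$ are bounded. Since $|\partial_\tau\log w_\tau|\le2/\beta$, we have $Q\ge c_1h_\tau$, where $c_1=\min(1,\log c)$. Finally
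$$m=-\frac{\partial_\tau w_\tau'}{w_\tau}\,dr,\qquad|m|\le\frac{C\tau}{1+r}.$$
Apply Example \ref{slow} with $\Lambda=c^4\Lambda_0$ and $\Lambda+\eta=c^5\Lambda_0$. First choose $r_1$ so that $2|m|^2/\eta\le\Lambda c_1/2$ for $r\ge r_1$. For $r\le r_1$ we have $m\otimes m\le CK_\tau g_\tau=C\Ric(h_\tau)$. Hence (\ref{slow-ineq}) holds everywhere if we choose $\eps$ small and then $L$ large.

By (\ref{expand}) and Example \ref{amplify}, $Y$ reaches $(h_0,\frac12(c-1)\Lambda_0h_0,-c^3\Lambda_0)$ for all large $a$. For small $\eps$, independently of $L$ and $a$, these data exceed the incoming data of our collar. So $Y$ reaches $(h_w,\eps c_1h_w,-c^5\Lambda_0)$. Since $\Ric(h_w)\ge-L^{-2}h_w$ and $L$ is chosen after $\eps$, Example \ref{amplify} applies once more and gives the result.
\end{proof}

\subsection{The $K3$ Surface and Connected Sums}\label{sums}

By a {\it cap of radius $r$} in a weighted manifold we mean an embedded ball on which the weight is constant, and which is isometric, after scaling, to a ball of radius $r$ in the unit sphere $S^4$.

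\begin{theorem}\label{core}
There is $\eps_0>0$ such that $K3$ and $S^2\times S^2$ each have a positive weighted metric containing disjoint caps of radii $\pi/2+2\eps_0$ and $\pi/2-\eps_0$.
\end{theorem}
\begin{proof}
Let $h$ be the unit round metric on $S^3$. Apply Example \ref{slow} to $c(\tau)^2h$, with $c(0)=1$, $c'(0)<0<c'(1)$ and $\Lambda=\eta=1$. The incoming data of this collar are exceeded by the data $(h,0,0)$ of the hemisphere. So the collar can also be glued to a slightly larger round ball. We obtain a positive four-ball $X_0$, with strictly convex boundary, whose interior contains a cap of radius $\pi/2+2\eps_0$. The extensions below only rescale this cap.

The diagonal rotation of $S^2\times S^2$ has four fixed points and is free elsewhere, with quotient $S^3$. The complement of four invariant balls is a cobordism as in section \ref{seifert}, with two marked points and $k_1=k_2=1$. Attach it to $X_0$ by Theorem \ref{seifert-thm}. By Example \ref{spherical}, fill the three remaining boundary spheres with round caps of radius $\pi/2-\eps_0/2$. These are changed only near their boundaries. This proves the statement for $S^2\times S^2$.

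In the same way, the rotation of $S^2$ acts on the disc bundle $T\subset T^*S^2$ with two fixed points, and freely elsewhere. The quotient is a three-ball. Theorem \ref{seifert-thm}, with one marked point, extends the weighted metric from $X_0$ to $T$ with one ball removed. Both boundary components are strictly convex.

The piece $N_0$ is the minimal resolution of $(E\times D^2)/\Z_6$, where the generator acts by $(z,v)\mapsto(\zeta z,\zeta^{-1}v)$. Rotation of $v$ defines a circle action on $N_0$. It fixes the central sphere $C_0$ of the $II^*$ fibre. This sphere has self-intersection $-2$, so we may identify an invariant tubular neighbourhood of it with $T$.

The quotient has three singular points, with stabilisers of order $k=2,3,6$. Near each of them the resolution is toric. Let $C_1,\dots,C_{k-1}$ be the exceptional curves, and $C_k$ the proper transform of the $v$-disc. The curves $C_0,\dots,C_k$ correspond to the vectors $(j/k,1-j/k)$, $0\le j\le k$, of the lattice $\Z^2+\Z(1/k,-1/k)$. The circle is generated by $(0,1)$. So its isotropy along $C_j$ has order $j$, for $j\ge1$.

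The local orbit space of the torus is a quadrant, with $C_0$ on one edge and $C_1,\dots,C_k$ in order along the other. The local orbit space of the circle is obtained by revolving the quadrant about the second edge. Thus $N_0/S^1$ is the product of $\Sigma=E/\Z_6$ with an interval, and the three chains lie over the cone points of $\Sigma$.

Remove from $N_0$ the interior of $T$. For each $k$ remove also an invariant regular neighbourhood of $C_2\cup\dots\cup C_{k-1}$, or of the point $C_1\cap C_2$ if $k=2$. These neighbourhoods are the minimal resolutions of $D^4/\Z_{k-1}$, with $\Z_{k-1}\subset SU(2)$. What remains is a cobordism as in section \ref{seifert}, over the flat sphere $\Sigma$, with $(k_i)=(2,3,6)$ and incoming boundary $\partial T$. For the flat connection on $Y=\partial N_0$ we have $g_\Sigma+b^2\sigma^2=h_{1,b/6}$.

Let $a,b,\eta$ now be the numbers in Theorem \ref{cusp-thm}. By Theorem \ref{seifert-thm} we can attach this cobordism so that the data on $Y$ exceed $(h_{1,b_1},0,-2a\eta)$, with $b_1\le b/a$. By (\ref{expand}) and rescaling, $Y$ reaches $(h_{a,b},0,-2\eta)$. By (\ref{amplified}) with $c=2$, it reaches $(h_{a,b},\eta h_{a,b},-16\eta)$. Theorem \ref{cusp-thm} extends the weighted metric over $N_1$. The outgoing data exceed $(h_{a',b'},0,-6)$, with $6b'<2$.

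After a change of coordinates, $N_\infty$ is the minimal resolution of the Weierstrass model $y^2=x^3+u^5$ over $|u|\le1$. The neighbourhood $\{|x|\ge2\}$ of the zero section is a two-handle attached to $\partial_+N_1$ along $\gamma$. By Theorem \ref{handle-thm} the weighted metric extends over it, with strictly convex boundary.

The affine surface $y^2=x^3+u^5$ is $\C^2/\Gamma$, where $\Gamma$ is the binary icosahedral group. Its subset $\{|x|\le2,\ |u|\le1\}$ is a compact neighbourhood of the origin whose boundary faces are transverse to the dilations. So, after rounding corners, the rest of $N_\infty$ is the minimal resolution of $D^4/\Gamma$.

We now have a positive weighted metric, with strictly convex boundary, on the complement in $K3$ of five pieces. These are two balls and the minimal resolutions of $D^4/\Z_2$, $D^4/\Z_5$ and $D^4/\Gamma$. Fill them in one at a time by Example \ref{spherical}, using round caps of radius $\pi/2-\eps_0/2$ for the balls.
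\end{proof}

\begin{theorem}\label{main}
There is an integer $q$ for which the following statements hold.
\begin{enumerate}
\item[(1)] Every connected sum of copies of $K3$, $\overline{K3}$ and $S^2\times S^2$ has a weighted metric with $\Ric^q_f>0$.
\item[(2)] Let $M$ be a closed simply connected smooth four-manifold which is not spin, or which satisfies $b_2(M)\ge\frac{11}8|\sigma(M)|$. Then $M$ is homeomorphic to a manifold with $\Ric^q_f>0$.
\item[(3)] For every closed simply connected smooth four-manifold $M$ and all large $k$, the manifold $M\#k(S^2\times S^2)$ has a weighted metric with $\Ric_f^q>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $q$ so that both weighted metrics of Theorem \ref{core} have $\Ric^q_f>0$. This condition is preserved by rescaling the metric and by adding a constant to the weight.

Let $d$ be the distance from the north pole of the unit sphere. The large cap is modelled on $\{d\le\pi/2+2\eps_0\}$ and the small cap on $\{d\ge\pi/2+\eps_0\}$. Remove $\{d>\pi/2+2\eps_0\}$ from the small cap of one summand, and $\{d<\pi/2+\eps_0\}$ from the large cap of the next. After rescaling the second summand and adding a constant to its weight, we can identify the two remaining bands by an isometry which preserves the weight. The isometry can be chosen with either orientation. The result again contains a small cap, so the process can be repeated. This proves (1).

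If $M$ is not spin, its intersection form is diagonal. This follows from the classification of indefinite forms and, in the definite case, from Donaldson's theorem \cite{Donaldson}. By Freedman \cite{Freedman}, closed simply connected smooth four-manifolds with isomorphic intersection forms are homeomorphic. So $M$ is homeomorphic to a connected sum of copies of $\C P^2$ and $\overline{\C P}{}^2$, which has positive Ricci curvature by \cite{SY}.

If $M$ is spin, orient it so that $\sigma(M)\le0$. By Rokhlin's theorem $\sigma(M)=-16m$ for an integer $m$. The assumed inequality says that $b_2(M)=22m+2l$ with $l\ge0$. The intersection form is then that of $mK3\#l(S^2\times S^2)$, where the empty sum is $S^4$. Freedman's theorem and (1) give (2).

For (3), first add copies of $S^2\times S^2$ until the hypothesis of (2) holds. By Wall \cite{Wall}, closed simply connected smooth four-manifolds with isomorphic intersection forms become diffeomorphic after connected sum with sufficiently many copies of $S^2\times S^2$. In the spin case we arrive at one of the manifolds in (1). In the other case we arrive at a connected sum of copies of $\C P^2$ and $\overline{\C P}{}^2$, because $\C P^2\#(S^2\times S^2)\cong2\C P^2\#\overline{\C P}{}^2$, and likewise with the opposite orientation.
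\end{proof}

\end{document}
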